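# Lipschitz continuity and rate of convergence for the time constant in strongly correlated percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chemical distance on $\mathbb Z^d$, $d\ge3$, in the excursion sets of the Gaussian free field, in random interlacements, and in their vacant set. Shape theorems are known for these models throughout the supercritical phase. We prove that the time constant is locally Lipschitz in the level in all three. For the excursion sets and the vacant set, we also bound the error in the shape theorem by $\sqrt n$ times a power of $\log n$, and show that the exponent $1/2$ cannot be lowered when $d=3$. The main new tool is a greedy lattice animal estimate for rare, possibly non-monotone, events under non-summable correlations.

## 1. Introduction

### 1.1. Model and main results

The chemical distance between two points of a percolation cluster is the length of a shortest open path joining them. In supercritical Bernoulli percolation it is comparable to the Euclidean distance [AP] and asymptotic to a deterministic norm, the time constant [GM1]. Two basic questions are how this norm depends on the parameter and how fast it is approached. We consider both for three standard models whose correlations decay only like $|x-y|^{2-d}$.

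Let $d\ge3$ and let $g$ be the Green function of simple random walk on $\mathbb Z^d$. The Gaussian free field $\varphi$ is the centred Gaussian field with covariance $g$. The interlacement process $\omega^u$ at level $u>0$ is the Poisson process of doubly infinite trajectories introduced in [Sz]. Its range is $\mathcal I^u$, and $\mathcal V^u=\mathbb Z^d\setminus\mathcal I^u$. Write $h_*$ and $u_*$ for the percolation thresholds of $\{\varphi\ge h\}$ and $\mathcal V^u$. We treat the following families $(S^t)_{t\in U}$:

- **(G)** $S^t=\{\varphi\ge t\}$, with $U=(-\infty,h_*)$;
- **(V)** $S^t=\mathcal V^t$, with $U=(0,u_*)$;
- **(I)** $S^t=\mathcal I^t$, with $U=(0,\infty)$.

For $t\in U$, the set $S^t$ has a unique infinite cluster $\mathcal C^t$. Let $[x]_t$ be the point of $\mathcal C^t$ nearest to $x$, with a translation-covariant rule for ties. Let $D_t(x,y)$ be the graph distance in $S^t$ between $[x]_t$ and $[y]_t$. There is a norm $\mu_t$ such that, for $x\in\mathbb Z^d$,
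$$
\lim_{n\to\infty}\frac{D_t(0,nx)}{n}=\mu_t(x)\qquad\text{a.s. and in }L^1. \tag{1.1}
$$
The corresponding shape theorem is due to Černý and Popov [CP] for (I). Drewitz, Ráth and Sapozhnikov [DRS] proved it for (G) and (V) under a local uniqueness condition, which was later verified on all of $U$ in [DGRS] and [GRS].

For Bernoulli percolation, continuity of the time constant was proved in [GMPT], a modulus of continuity in [De], and Lipschitz continuity by Cerf and Dembin [CD]. Can, Nakajima and Nguyen [CNN] gave a short proof of the last result and allowed general weights. Lipschitz estimates have since been obtained for the frog model [CKN], graphs of polynomial growth [GP] and continuum percolation [DG]. All of these models have an independent underlying environment. For (G), (V) and (I), the norm is monotone in $t$, but to our knowledge even its continuity was open.

**Theorem 1.1 (Lipschitz continuity).** *Consider (G), (V) or (I). For every compact interval $J\subset U$, there is $C=C(d,J)$ such that*
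$$
|\mu_t(x)-\mu_s(x)|\le C|t-s|\,|x|\qquad\text{for all }s,t\in J,\ x\in\mathbb R^d.
$$

In particular, the limit shape $\{\mu_t\le1\}$ is locally Lipschitz in the Hausdorff distance.

For Bernoulli percolation, Garet and Marchand [GM2] bounded the error in the shape theorem by $\sqrt n$ up to logarithms. The shape theorem in [DRS] comes from the subadditive ergodic theorem and gives no rate.

**Theorem 1.2 (Rate of convergence).** *Consider (G) or (V). For every compact interval $J\subset U$, there are $\kappa,n_0<\infty$ such that for all $t\in J$ and $n\ge n_0$,*
$$
\mathbb P\Big(\max_{|x|\le n}|D_t(0,x)-\mu_t(x)|>\sqrt n\,(\log n)^\kappa\Big)\le e^{-(\log n)^2}.
$$

In three dimensions, the exponent $1/2$ cannot be improved.

**Theorem 1.3 (Optimality of the exponent).** *Consider (G) or (V) with $d=3$. Let $U_+$ be the set of $t\in U$ at which $t\mapsto\mu_t(\mathbf e_1)$ has a positive derivative. Then $U_+$ has positive Lebesgue measure, and for almost every $t\in U_+$,*
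$$
\frac{D_t(0,n\mathbf e_1)-n\mu_t(\mathbf e_1)}{\sqrt n}
$$
*does not converge to zero in probability.*

We make no claim of optimality for $d\ge4$.

### 1.2. Outline of the proof

**Step 1 (Cost of changing the level).** Take a geodesic in the larger of $S^s$ and $S^t$. Each of its vertices $v$ that is missing from the smaller set can be avoided at cost $O(R_v^d)$, where $R_v$ is an effective radius. A Russo-type formula bounds the expected total cost by $|t-s|$ times a sum of local variables along the geodesic. The combination of an effective radius, Russo's formula and greedy lattice animals is due to [CNN]. Here we close all the vertices at once, since a single trajectory can meet the geodesic many times.

**Step 2 (Lattice animals).** We need this sum to be linear in the length of the geodesic. The classical estimates [CGGK], and their locally dependent version in [CNN], are not available. The decoupling inequalities of [PR, PT] require monotone events, which ours are not. Those of [BGP] allow arbitrary events but have polynomial errors.

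We show instead that the law in several very distant boxes is at most a constant times the product law, outside an event of superpolynomially small probability. A multiscale argument then gives the linear bound.

**Step 3 (Fluctuations).** As in [GM2], we approximate $D_t$ by a passage time with finite weights. Its geodesics visit a box of radius $r$ at most $r$ times, up to logarithmic factors. Their Green energy is therefore almost linear, which gives concentration. For $d=3$, changing the level by $n^{-1/2}$ in a box of size $n$ costs bounded relative entropy. Together with Theorem 1.1, this gives Theorem 1.3.

### 1.3. Notation

- *Boxes.* We write $|\cdot|$ for the $\ell^\infty$ norm, $\Lambda_r(v)=\{y\in\mathbb Z^d:|y-v|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. The set of dyadic scales is $\mathbb D=\{1,2,4,\dots\}$.
- *Paths.* Paths are nearest-neighbour and self-avoiding, and $|\gamma|$ is the number of edges of $\gamma$. We denote by $\mathcal P_n$ the set of paths in $\Lambda_n$ with at most $n$ vertices.
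- *Potential theory.* For finite $K$ and $x\in K$, $e_K(x)$ is the probability that the walk from $x$ never returns to $K$, and $\operatorname{cap}(K)=\sum_{x\in K}e_K(x)$. We use $g(x,y)\le C(1+|x-y|)^{2-d}$. As a quadratic form, $g\ge\frac12\mathrm{Id}$, since its Fourier symbol is at least $\frac12$.
- *Local events.* For (G), put $\mathcal F(K)=\sigma(\varphi_x:x\in K)$. The *trace* of a trajectory on $K$ is the finite sequence of its successive positions in $K$. For (V) and (I), $\mathcal F(K)$ is generated by the multiset of nonempty traces on $K$ of the trajectories of $\omega^u$, for a fixed $u\in J$. A family of events or variables indexed by $v$ is *$L$-local* if its $v$-th member is $\mathcal F(\Lambda_L(v))$-measurable for every $v$.
- *Constants.* We fix a compact interval $J\subset U$. Constants $c,C$ may change from line to line and depend on $d$ and $J$, but not on the level in $J$. We omit the level when it is clear.

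### 1.4. Organization

Section 2 states the three ingredients and proves the lattice animal estimate. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. The appendices contain the proofs postponed from Section 2.

## 2. Main ingredients of the proof

### 2.1. Effective radius and detours

Let $\mathcal G(v,r)$ be the event that both of the following hold:

- **(a)** $S\cap\Lambda_{5r}(v)$ contains a connected set of diameter at least $r$;
- **(b)** any two connected subsets of $S\cap\Lambda_{10r}(v)$ of diameter at least $r$ are connected in $S\cap\Lambda_{20r}(v)$.

The next lemma collects known results; see Appendix A.

**Lemma 2.1.** *For all $t\in J$ and $r\ge1$, we have $\mathbb P(\mathcal G(v,r)^c)\le Ce^{-r^c}$. For (G) and (V), the same constants work for all $t\in U$ with $t\le\max J$.*

For $r\in\mathbb D$ with $r\ge2$, put $\mathcal B(v,r)=\mathcal G(v,r)^c$. Let $\mathcal B(v,1)$ be the sure event. The **effective radius** is
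$$
R_v=2\max\{r\in\mathbb D:\mathcal B(v,r)\text{ occurs}\}.
$$
Thus $\mathcal G(v,r)$ holds for every dyadic $r\ge R_v$, and
$$
\mathbb P(R_v>r)\le Ce^{-r^c},\qquad R_v^d\le2^d\sum_{r\in\mathbb D}r^d\,\mathbf 1_{\mathcal B(v,r)}. \tag{2.1}
$$

**Proposition 2.2.** *Let $C_0=2\cdot41^d$. Almost surely, $|v-[v]|\le5R_v$ for all $v$, and every path $\gamma$ in $\mathbb Z^d$ from $x$ to $y$ satisfies*
$$
D(x,y)\le|\gamma|+C_0\sum_{v\in\{x,y\}\cup(\gamma\setminus S)}R_v^d.
$$

Applying this to a shortest lattice path gives a constant $C_1$ such that
$$
\mathbb E[D(x,y)^2]^{1/2}\le C_1|x-y|. \tag{2.2}
$$
The models are mixing under translations, so Kingman's theorem recovers (1.1). It also gives $|x|_1\le\mu(x)\le\mathbb ED(0,x)\le C_1|x|$.

### 2.2. A Russo-type formula

Fix $s<t$ in $J$ and put $\delta=t-s$. Write $S\supset S'$ for the larger and the smaller of $S^s$ and $S^t$. Primes indicate objects defined from $S'$. For (V) and (I), locality refers to the level of $S$.

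**Lemma 2.3.** *For each $r\in\mathbb D$, there is a $20r$-local family of nonnegative variables $(W_{v,r})_v$ with the following properties. For every $E\in\sigma(S)$ contained in $\{v\in S\}$,*
$$
\mathbb P\big(E\cap\{v\notin S'\}\cap\mathcal B'(v,r)\big)=\delta\,\mathbb E[\mathbf 1_EW_{v,r}]. \tag{2.3}
$$
*Moreover, for all $\lambda>0$,*
$$
\mathbb EW_{v,r}\le Ce^{-r^c},\qquad \mathbb P(W_{v,r}>\lambda)\le Ce^{-\lambda^c}. \tag{2.4}
$$

The proof is in Appendix B.

### 2.3. Lattice animals under strong correlations

Put $\sigma=7d$. The following inequality, proved in Appendix C, needs neither monotonicity nor a change of level.

**Proposition 2.4.** *For all integers $b\ge2$ and $m\ge1$, there is $C=C(d,J,b,m)$ such that the following holds for every integer $L\ge1$. If $x_1,\dots,x_b$ have mutual distances greater than $L^\sigma$ and $A_i\in\mathcal F(\Lambda_L(x_i))$, then*
$$
\mathbb P\Big(\bigcap_{i=1}^bA_i\Big)\le C\prod_{i=1}^b\mathbb P(A_i)+CL^{-m}.
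$$

We combine it with an induction that tolerates boundedly many bad boxes at each scale, a device familiar from Anderson localization [DK].

**Proposition 2.5.** *For every integer $m\ge1$, there is $a=a(d,m)$ with the following property. If $(A_v)$ is $L$-local and $\sup_v\mathbb P(A_v)\le KL^{-a}$, then for all $n\ge1$,*
$$
\mathbb E\Big[\max_{\gamma\in\mathcal P_n}\sum_{v\in\gamma}\mathbf 1_{A_v}\Big]\le CnL^{-m},\qquad C=C(d,J,m,K).
$$

*Proof.* Set $q=\sigma d+m$, $b=4q$ and $a=2dq+1$. The claim is trivial for bounded $L$. We may therefore assume that $L$ is large, and in particular that $\mathbb P(A_v)\le L^{-2dq}$.

Define $L_0=L$, $L_{k+1}=L_k^q$ and $A_v^0=A_v$. Let $A_v^{k+1}$ be the event that $A_y^k$ occurs at $b$ points $y\in\Lambda_{L_{k+1}/2}(v)$ with mutual distances greater than $L_k^\sigma$. The family $(A_v^k)_v$ is $L_k$-local, and
$$
\mathbb P(A_v^k)\le L_k^{-2dq}. \tag{2.5}
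$$
Indeed, if (2.5) holds for $k$, then Proposition 2.4 and a union bound give
$$
\mathbb P(A_v^{k+1})\le C(2L_{k+1})^{db}L_k^{-2dqb}\le CL_{k+1}^{-4dq}\le L_{k+1}^{-2dq}.
$$

Let $k\ge0$ be minimal with $n<L_{k+1}$. If $A_v$ occurs, then either $A_v^k$ occurs, or $A_v^j\setminus A_v^{j+1}$ occurs for some $j<k$.

Fix $j<k$ and $\gamma\in\mathcal P_n$. Since $L_{j+1}\le n$, we can cut $\gamma$ into at most $3n/L_{j+1}$ pieces of diameter at most $L_{j+1}/2$. Suppose that a piece contains a vertex at which $A^{j+1}$ fails. By considering a maximal separated subset, we see that the vertices of this piece at which $A^j$ occurs are covered by $b$ boxes of radius $L_j^\sigma$. Hence, deterministically,
$$
\sum_{v\in\gamma}\mathbf 1_{A_v^j\setminus A_v^{j+1}}\le\frac{3n}{L_{j+1}}\,b\,(3L_j^\sigma)^d\le CnL_j^{-m}.
$$
The sum over $j$ is at most $CnL^{-m}$. By (2.5), the remaining contribution has expectation at most
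$$
n\,\mathbb P\Big(\bigcup_{v\in\Lambda_n}A_v^k\Big)\le n(3L_{k+1})^dL_k^{-2dq}\le CnL^{-m}.\qquad\square
$$

**Corollary 2.6.** *The variables of Lemma 2.3 satisfy, for all $n\ge1$ and $r\in\mathbb D$,*
$$
\mathbb E\Big[\max_{\gamma\in\mathcal P_n}\sum_{v\in\gamma}W_{v,r}\Big]\le Cnr^{-d-1}.
$$

*Proof.* We have
$$
W_{v,r}\le r^{-d-1}+r\mathbf 1\{W_{v,r}>r^{-d-1}\}+\sum_{\lambda\in\mathbb D,\ \lambda\ge r}2\lambda\,\mathbf 1\{W_{v,r}>\lambda\}.
$$
Apply Proposition 2.5 with $m=d+2$, taking $L=20r$ for the first indicator and $L=20\lambda$ for the others. Its hypothesis follows from (2.4) and Markov's inequality. $\square$

## 3. Lipschitz continuity of the time constant: Proof of Theorem 1.1

We keep the notation of Section 2.2. By homogeneity and continuity of norms, it suffices to consider $x\in\mathbb Z^d\setminus\{0\}$.

Since $\mathcal C'\subset\mathcal C$,
$$
D(0,nx)\le D(0,[0]')+D'(0,nx)+D([nx]',nx).
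$$
The first and last terms on the right are finite, and their laws do not depend on $n$. Thus $\mu(x)\le\mu'(x)$.

For the other direction, let $\gamma$ be a geodesic in $S$ from $y=[0]$ to $z=[nx]$, chosen as a function of $S$. Applying Proposition 2.2 to $\gamma$ and the set $S'$ gives
$$
D'(0,nx)\le D(0,nx)+Z_n+C_0Y_n,\qquad Y_n=\sum_{v\in\gamma\setminus S'}(R_v')^d, \tag{3.1}
$$
where
$$
Z_n=D'(0,y)+C_0(R_y')^d+D'(z,nx)+C_0(R_z')^d.
$$
By stationarity, $(Z_n)$ is tight.

Let $N=\lceil(C_1+1)n|x|\rceil$ and $H_n=\{\gamma\in\mathcal P_N\}$. Then $H_n\in\sigma(S)$, and $\mathbb P(H_n)\to1$ by (1.1). Use (2.1), then (2.3) with $E=H_n\cap\{v\in\gamma\}$, and finally Corollary 2.6:
$$
\begin{aligned}
\mathbb E[Y_n\mathbf 1_{H_n}]
&\le2^d\sum_{r\in\mathbb D}r^d\sum_v\mathbb P\big(H_n,\ v\in\gamma,\ v\notin S',\ \mathcal B'(v,r)\big)\\
&=2^d\delta\sum_{r\in\mathbb D}r^d\,\mathbb E\Big[\mathbf 1_{H_n}\sum_{v\in\gamma}W_{v,r}\Big]
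\le C\delta N\sum_{r\in\mathbb D}r^{-1}\le C\delta n|x|.
\end{aligned}
$$
The variables
$$
n^{-1}\mathbf 1_{H_n}\big(D'(0,nx)-D(0,nx)-Z_n\big)^+
$$
converge in probability to $\mu'(x)-\mu(x)$. By (3.1), their expectations are at most $C\delta|x|$. Fatou's lemma completes the proof. $\square$

## 4. Rate of convergence: Proof of Theorem 1.2

In this section we consider (G) or (V), and $n$ is large in terms of $d$ and $J$. Write $\overline D(x)=\mathbb ED(0,x)$. This function is subadditive and satisfies $\overline D(x)\le C_1|x|$.

### 4.1. Comparison with a truncated passage time

By (2.1), we can choose $A$ so that $\rho=(\log n)^A$ satisfies $\mathbb P(R_0>\rho)\le e^{-(\log n)^3}$. Put $M=\lceil C_0\rho^d\rceil+1$.

Set $\tau_v=1$ for $v\in S$ and $\tau_v=M$ otherwise. Give the edge $\{v,w\}$ the weight $(\tau_v+\tau_w)/2$, and let $T$ be the resulting passage time. Then
$$
|y-z|_1\le T(y,z)\le M|y-z|_1.
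$$

For $y,z\in\Lambda_n$, a $T$-geodesic $\gamma$ has at most $N:=2dMn+1$ vertices, so it lies in $\Lambda_{n^2}$. Comparing its first and last visits to a box of radius $r$ shows that it has at most $2dMr+1$ vertices in that box. Summing over dyadic annuli gives, for every configuration,
$$
\sup_v\sum_{w\in\gamma}g(v,w)\le\Theta:=CM\log n. \tag{4.1}
$$
Removing a set $K$ from $S$ increases $T(y,z)$ by at most $M\,\#(\gamma\cap K)$.

Let $\mathcal R_n$ be the event that $R_v\le\rho$ for all $v\in\Lambda_{n^2}$. Then $\mathbb P(\mathcal R_n^c)\le Cn^{2d}e^{-(\log n)^3}$.

**Lemma 4.1.** *Let $y,z\in\Lambda_n$. On $\mathcal R_n$, we have $|D(y,z)-T(y,z)|\le M^2$. Moreover, $|\overline D(z-y)-\mathbb ET(y,z)|\le M^2+1$.*

*Proof.* Each interior vertex of a $T$-geodesic that is outside $S$ adds $M-1\ge C_0\rho^d$ to its passage time. Proposition 2.2 therefore gives $D(y,z)\le T(y,z)+2M$ on $\mathcal R_n$.

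Conversely, joining $y$ to $[y]$ and $z$ to $[z]$ gives $T(y,z)\le D(y,z)+10d\rho M$ on $\mathcal R_n$. This proves the first claim. The second follows from it, (2.2), and the Cauchy–Schwarz inequality on $\mathcal R_n^c$. $\square$

### 4.2. Concentration of the truncated passage time

**Proposition 4.2.** *There is $\kappa_1$ such that, for $y,z\in\Lambda_n$ and $T=T(y,z)$,*
$$
\mathbb P\big(|T-\mathbb ET|>\sqrt n(\log n)^{\kappa_1}\big)\le e^{-(\log n)^3}.
$$

*Proof for (V).* The bounded variable $T$ depends only on the trajectories meeting $\Lambda_{n^2}$. These form a Poisson process with finite intensity $t\nu$. Adding a trajectory $w$ changes $T$ by an amount
$$
0\le\nabla_wT\le M\ell_\gamma(w),
$$
where $\gamma$ is a geodesic before the addition and $\ell_\gamma(w)$ is the time that $w$ spends in $\gamma$.

Under $\nu$, trajectories first enter $\gamma$ according to $e_\gamma$. Kac's moment bound, the identity $\sum_xe_\gamma(x)g(x,v)=1$ for $v\in\gamma$, and (4.1) give
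$$
\int\ell_\gamma^k\,d\nu\le k!\sum_{x,v_1,\dots,v_k\in\gamma}e_\gamma(x)g(x,v_1)\cdots g(v_{k-1},v_k)\le k!\,N\Theta^{k-1}.
$$
The modified logarithmic Sobolev inequality of Wu [Wu] states that, for bounded $F$,
$$
\operatorname{Ent}(e^F)\le t\,\mathbb E\Big[e^F\int\Psi(\nabla_wF)\,\nu(dw)\Big],\qquad \Psi(a)=ae^a-e^a+1.
$$
Since $\Psi(a)=\sum_{k\ge2}(k-1)a^k/k!$, we obtain
$$
\operatorname{Ent}(e^{\theta T})\le C\theta^2M^2N\Theta\,\mathbb Ee^{\theta T}\qquad\text{for }|\theta|\le(2M\Theta)^{-1}.
$$
Herbst's argument gives $\log\mathbb Ee^{\theta(T-\mathbb ET)}\le C\theta^2M^2N\Theta$ in the same range. The quantity $M^2N\Theta$ is at most $n$ times a power of $\log n$. The claim follows from Markov's inequality with $\theta=\pm n^{-1/2}$.

*Proof for (G).* Since $g\ge\frac12\mathrm{Id}$, we can write $\varphi=\psi+\xi/2$. Here $\xi$ is an i.i.d. standard Gaussian field, and $\psi$ is an independent centred Gaussian field with covariance $g-\frac14\mathrm{Id}$.

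Put $\widehat\psi_v=\max\{\psi_v,-(\log n)^2\}$, and define $\widehat T$ using the set $\widehat S=\{\widehat\psi+\xi/2\ge t\}$. Then
$$
\mathbb P(\widehat T\ne T)\le Cn^{2d}e^{-c(\log n)^4}.
$$
Both variables are bounded by $N$, so it suffices to treat $\widehat T$. Let $F(\psi)=\mathbb E[\widehat T\mid\psi]$.

Given $\psi$, the weights are independent and belong to $[1,M]$. As a minimum over paths with at most $N$ vertices, $\widehat T$ is a concave, $\sqrt N$-Lipschitz function of these weights. Talagrand's inequality for convex Lipschitz functions [BLM, Chapter 7] gives
$$
\mathbb P(|\widehat T-F|>\lambda\mid\psi)\le C\exp\big(-c\lambda^2/(M^2N)\big). \tag{4.2}
$$

It remains to control $F$. Let $\gamma$ be a geodesic for $\widehat T$, chosen as a function of $\widehat S$, and define
$$
q_v=\mathbb P(v\in\gamma\mid\psi),\qquad p(a)=\mathbb P(a+\xi_0/2\ge t).
$$
Let $\Delta_v$ be the passage time for $\widehat S\setminus\{v\}$ minus that for $\widehat S\cup\{v\}$. It does not depend on the state of $v$. On $\{v\in\widehat S\}$, it is at most $M\mathbf 1_{\{v\in\gamma\}}$. Hence
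$$
p(\widehat\psi_v)\,\mathbb E[\Delta_v\mid\psi]\le Mq_v.
$$
Also $p'(a)/p(a)\le C(\log n)^2$ for $a\ge-(\log n)^2$. Russo's formula therefore gives, almost everywhere,
$$
|\partial_vF|\le p'(\widehat\psi_v)\,\mathbb E[\Delta_v\mid\psi]\le CM(\log n)^2q_v.
$$
We have $\sum_vq_v\le N$, and $\sum_wg(v,w)q_w\le\Theta$ by (4.1). Thus
$$
\langle\nabla F,\operatorname{Cov}(\psi)\nabla F\rangle\le\langle\nabla F,g\nabla F\rangle\le V:=CM^2(\log n)^4N\Theta.
$$
Gaussian concentration [BLM, Chapter 5] yields $\mathbb P(|F-\mathbb EF|>\lambda)\le2e^{-\lambda^2/(2V)}$. Together with (4.2), this proves the claim. $\square$

### 4.3. Convergence of the mean

Put $\varepsilon_n=\sqrt n(\log n)^{\kappa_1+1}$. By Lemma 4.1, Proposition 4.2 and a union bound, the event
$$
\mathcal E_n=\mathcal R_n\cap\big\{|D(y,z)-\overline D(z-y)|\le\varepsilon_n\text{ for all }y,z\in\Lambda_n\big\}
$$
has probability at least $1-e^{-(\log n)^2}$. Theorem 1.2 is therefore a consequence of the next lemma.

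The proof uses Burago's method of splitting a curve [Bu]. For other deductions of convergence rates from concentration, see [Al, Te].

**Lemma 4.3.** *For $|x|\ge2$, we have $0\le\overline D(x)-\mu(x)\le C\sqrt{|x|}(\log|x|)^{\kappa_1+1}$.*

*Proof.* We may assume that $|x|$ is large. Let $n=\lceil4C_1|x|\rceil$, and fix a configuration in $\mathcal E_n$. A geodesic from $[0]$ to $[2x]$ has length at most $2C_1|x|+\varepsilon_n$ and starts in $\Lambda_{5\rho}$. It therefore stays in $\Lambda_n$.

The Hobby–Rice theorem [HR] says that, given $d$ integrable functions on an interval, one can cut the interval into at most $d+1$ pieces and split them into two groups so that each function has equal integrals over the two groups. Apply it to the coordinates of the velocity of the linearly interpolated geodesic, and round the cuts to vertices.

We obtain points $y_0=[0],y_1,\dots,y_{d+1}=[2x]$, in order along the geodesic. Their increments split into two groups, each with sum within $C\rho$ of $x$. By subadditivity and the definition of $\mathcal E_n$,
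$$
\begin{aligned}
2\overline D(x)&\le\sum_{i=0}^d\overline D(y_{i+1}-y_i)+C\rho
\le\sum_{i=0}^dD(y_i,y_{i+1})+C\varepsilon_n\\
&=D(0,2x)+C\varepsilon_n\le\overline D(2x)+C\varepsilon_n.
\end{aligned}
$$
Apply this inequality to every $2^kx$ and insert it into the identity
$$
\overline D(x)-\mu(x)=\sum_{k\ge0}2^{-k-1}\big(2\overline D(2^kx)-\overline D(2^{k+1}x)\big).\qquad\square
$$

## 5. Optimality in dimension three: Proof of Theorem 1.3

Write $f(t)=\mu_t(\mathbf e_1)$. This function is nondecreasing, and it is locally Lipschitz by Theorem 1.1. The next lemma shows that it is not constant. It follows that $U_+$ has positive measure.

**Lemma 5.1.** *We have $f(t)>1$ for every $t\in U$, and $f(t)\to1$ as $t\downarrow\inf U$.*

*Proof.* Apply Proposition 2.2 to the straight path. By the uniformity in Lemma 2.1, for $t$ below any fixed element of $U$,
$$
f(t)\le1+C_0\mathbb E[R_0^d\mathbf 1_{\{0\notin S^t\}}]\le1+C\,\mathbb P(0\notin S^t)^{1/2}.
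$$
This proves the second claim.

Now fix $t$. Let $I_v=\{v,v+\mathbf e_1,\dots,v+L\mathbf e_1\}$ and $A_v=\{I_v\subset S\}$. Since $\sup_x\sum_{y\in I_v}g(x,y)\le C\log L$, we have
$$
\mathbb P(A_v)\le e^{-cL/\log L}.
$$
For (V), this follows from $\mathbb P(A_v)=e^{-t\operatorname{cap}(I_v)}$. For (G), apply Gaussian concentration to $\sum_{y\in I_v}(t-\varphi_y)^+$. This variable vanishes on $A_v$, has mean at least $cL$, and has squared Lipschitz constant at most $CL\log L$ as a function of independent standard Gaussians.

By Proposition 2.5, we can thus fix $L$ such that, for all $n$,
$$
\mathbb E\Big[\max_{\gamma\in\mathcal P_{2n}}\sum_{v\in\gamma}\mathbf 1_{A_v}\Big]\le n/2.
$$
Suppose that $f(t)=1$. With probability tending to one, a geodesic from $[0]$ to $[n\mathbf e_1]$ belongs to $\mathcal P_{2n}$, and all but $o(n)$ of its steps equal $\mathbf e_1$. Then $A_v$ occurs at $n-o(n)$ of its vertices, a contradiction. $\square$

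We finish with a change of measure, in the manner of [Ch]. Suppose that the second assertion of Theorem 1.3 fails. By Egorov's theorem, there are a compact interval $J\subset U$ and a set $Z\subset U_+\cap J$ of positive measure such that
$$
\sup_{t\in Z}\mathbb E\Big[1\wedge\frac{|D_t(0,n\mathbf e_1)-nf(t)|}{\sqrt n}\Big]\longrightarrow0. \tag{5.1}
$$
The measure of $Z\cap(Z-n^{-1/2})$ tends to that of $Z$. Hence there is $t\in Z$ such that $t_n=t+n^{-1/2}$ belongs to $Z$ for infinitely many $n$. Along these $n$,
$$
nf(t_n)=nf(t)+f'(t)\sqrt n+o(\sqrt n).
$$

Use the same $M$ at both levels, and consider the event
$$
E_n=\big\{T(0,n\mathbf e_1)\le nf(t)+\tfrac12f'(t)\sqrt n\big\}.
$$
By (5.1) and Lemma 4.1, its probability tends to one at level $t$ and to zero at level $t_n$. All edge weights are at least one, so $E_n$ depends only on $S\cap K$, where $K=\Lambda_{(C_1+1)n}$. The relative entropy between the laws of $S^t\cap K$ and $S^{t_n}\cap K$ must therefore diverge.

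On the other hand, this entropy is at most $C(t_n-t)^2\operatorname{cap}(K)$. For (G), shifting the field on $K$ by a constant $\delta$ has entropy $\delta^2\operatorname{cap}(K)/2$. For (V), it suffices to compare the Poisson numbers of trajectories hitting $K$, whose means are $t\operatorname{cap}(K)$ and $t_n\operatorname{cap}(K)$. When $d=3$, we have $\operatorname{cap}(K)\le Cn$, so the entropy is bounded. This is a contradiction. $\square$

## Appendix A. Effective radius: Proofs of Lemma 2.1 and Proposition 2.2

### A.1. Proof of Lemma 2.1

Let $\mathrm{Exist}(R)$ be the event that $S\cap\Lambda_R$ has a cluster of diameter at least $R/5$. Let $\mathrm{Unique}(R)$ be the event that any two of its clusters of diameter at least $R/10$ are connected in $S\cap\Lambda_{2R}$. Then
$$
\mathcal G(0,r)=\mathrm{Exist}(5r)\cap\mathrm{Unique}(10r).
$$

For (G), [DGRS, Theorem 1.1] shows that for each $h<h_*$, both events fail with probability at most $e^{-cR^{c'}}$, uniformly over levels $t\le h$.

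For (V), [GRS, Theorem 1.1] shows that for each $u<u_*$, the event $\mathrm{Unique}(R)$ holds simultaneously at all levels $t\le u$ with probability at least $1-Ce^{-R^c}$. The same bound for the monotone event $\mathrm{Exist}(R)$ is recorded in [GRS, (1.2)].

For (I), put $a=\min J$. By [RS, Proposition 1], with probability at least $1-Ce^{-R^c}$, the set $\mathcal I^a\cap\Lambda_R$ is nonempty and any two of its points are connected in $\mathcal I^a\cap\Lambda_{2R}$. Nonemptiness with $R=r$ gives (a) at every level $t\ge a$.

Suppose that two points of $\mathcal I^t\cap\Lambda_R$ are not connected in $\mathcal I^t\cap\Lambda_{2R}$. Choose a trajectory through each. Given $\omega^t$, both trajectories belong to $\omega^a$ with probability at least $(a/t)^2$, and then the same failure occurs at level $a$. Taking $R=10r$ gives (b), uniformly on $J$. $\square$

### A.2. Proof of Proposition 2.2

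Fix $v$. For dyadic $r\ge R_v$, the sets supplied by (a) at scales $r$ and $2r$ are connected to each other by (b). They therefore all lie in $\mathcal C$, and $|v-[v]|\le5R_v$.

Property (b) has two further consequences.

1. For dyadic $r\ge R_v$, any two points of $\mathcal C\cap\Lambda_{9r}(v)$ are at chemical distance at most $(41r)^d$. Indeed, each belongs to a connected subset of $S\cap\Lambda_{10r}(v)$ of diameter at least $r$.
2. A finite cluster meeting $\Lambda_1(v)$ is contained in $\Lambda_{R_v}(v)$. Otherwise, (b) at scale $R_v$ would connect it to $\mathcal C$.

List $\{x,y\}\cup(\gamma\setminus S)$ in order along $\gamma$ as $v_0,\dots,v_k$. Let $\gamma_i$ be the subpath from $v_i$ to $v_{i+1}$. Its interior vertices lie in a single cluster of $S$. We claim that
$$
D(v_i,v_{i+1})\le|\gamma_i|+41^d(R_{v_i}^d+R_{v_{i+1}}^d). \tag{A.1}
$$
If that cluster is infinite, use fact 1 to join $[v_i]$ to the first interior vertex and $[v_{i+1}]$ to the last one.

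If the cluster is finite, or there are no interior vertices, put $r=\max\{R_{v_i},R_{v_{i+1}}\}$. Fact 2 gives $|v_i-v_{i+1}|\le2r$. Both $[v_i]$ and $[v_{i+1}]$ then lie in $\Lambda_{7r}(v_i)$, and fact 1 applies.

Summing (A.1) over $i$ completes the proof. $\square$

## Appendix B. The Russo-type formula: Proof of Lemma 2.3

Write $\mathcal B'=\mathcal B'(v,r)$. By Lemma 2.1, $\mathbb P(\mathcal B')\le Ce^{-r^c}$.

**Model (G).** Here $S=\{\varphi\ge s\}$ and $S'=\{\varphi\ge t\}$. Given $\mathcal H=\sigma(\varphi_y:y\ne v)$, the variable $\varphi_v$ is normal with variance one. Its mean $m_v$ is the average of $\varphi$ over the neighbours of $v$. The standard normal hazard rate at $z$ is at most $1+|z|$. Using this bound and its reflection,
$$
\mathbb P(\varphi_v<t\mid\varphi_v\ge s,\mathcal H)\ \vee\ \mathbb P(\varphi_v\ge s\mid\varphi_v<t,\mathcal H)\le C\delta(1+|m_v|). \tag{B.1}
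$$

Let $\mathcal B^\circ\in\mathcal H$ be the event $\mathcal B(v,r)$ for the set $S'\setminus\{v\}$. It agrees with $\mathcal B'$ on $\{\varphi_v<t\}$. Define the $20r$-local variables
$$
W_{v,r}=\delta^{-1}\mathbf 1_{\mathcal B^\circ}\mathbf 1_{\{\varphi_v\ge s\}}\,\mathbb P(\varphi_v<t\mid\varphi_v\ge s,\mathcal H).
$$
Any event $E$ as in the lemma is the intersection of $\{\varphi_v\ge s\}$ with an event in $\mathcal H$. This gives (2.3).

The first bound in (B.1) gives $W_{v,r}\le C(1+|m_v|)$, and hence the tail estimate. The second gives
$$
\mathbb EW_{v,r}=\delta^{-1}\mathbb P(\mathcal B^\circ,\ s\le\varphi_v<t)\le C\,\mathbb E[\mathbf 1_{\mathcal B'}(1+|m_v|)]\le C\,\mathbb P(\mathcal B')^{1/2}.
$$

**Models (V) and (I).** The process $\omega^t$ is obtained from $\omega^s$ by adding an independent process of level $\delta$. Conversely, $\omega^s$ is obtained from $\omega^t$ by deleting each trajectory independently with probability $\delta/t$. The event $X_v=\{v\in\mathcal I^t\setminus\mathcal I^s\}$ therefore satisfies
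$$
\mathbb P(X_v\mid\omega^s)\le\delta\operatorname{cap}(\{v\})\le\delta,\qquad\mathbb P(X_v\mid\omega^t)\le\delta/t. \tag{B.2}
$$

For (V), set $W_{v,r}=\delta^{-1}\mathbb P(X_v\cap\mathcal B'\mid\omega^s)$. This is a function of $\mathcal V^s\cap\Lambda_{20r}(v)$, and it is at most one. Since $\mathcal B'$ is determined by $\omega^t$, the second bound in (B.2) gives $\mathbb EW_{v,r}\le\mathbb P(\mathcal B')/t$.

For (I), set $W_{v,r}=\delta^{-1}\mathbb P(X_v\cap\mathcal B'\mid\omega^t)$. This is a function of the traces of $\omega^t$ on $\Lambda_{20r}(v)$, and it is at most $1/t$. Since $\mathcal B'$ is determined by $\omega^s$, the first bound in (B.2) gives $\mathbb EW_{v,r}\le\mathbb P(\mathcal B')$.

In both cases, $X_v=\{v\in S\setminus S'\}$, so (2.3) holds. $\square$

## Appendix C. Comparison with a product law: Proof of Proposition 2.4

We may assume that $L$ is large. Constants may now depend on $b$. Put $K_i=\Lambda_L(x_i)$ and $K=\bigcup_iK_i$. Then $\#K\le CL^d$, and $g(x,y)\le CL^{-\sigma}$ for points in different boxes.

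### C.1. The Gaussian free field

Let $\Sigma$ be the covariance matrix of $\varphi|_K$, and let $\Sigma_0$ be its block-diagonal part. We have $\Sigma_0\ge\frac12\mathrm{Id}$ and $\|\Sigma-\Sigma_0\|\le CL^{d-\sigma}$. Thus
$$
(1-\eta)\Sigma_0\le\Sigma\le(1+\eta)\Sigma_0,\qquad\eta=CL^{d-\sigma}.
$$
At $z\in\mathbb R^K$, the ratio of the joint density to the product density is at most
$$
(1-\eta)^{-\#K/2}\exp\Big(\eta\sum_{v\in K}z_v^2\Big).
$$
This is bounded when $\max_v|z_v|\le L$, because $\sigma>2d+2$. The complementary event has probability at most $CL^de^{-cL^2}$. $\square$

### C.2. Random interlacements

For a finite set $H$, let $Q_H(x,y)$ be the probability that the walk from $x$ first returns to $H$ at $y$. The trajectories of $\omega^u$ that hit $H$ enter it according to a Poisson process of intensity $ue_H$, and then continue as independent random walks [Sz]. Their traces on $H$ thus form a Poisson process of total intensity $u\operatorname{cap}(H)$, with weights
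$$
\nu_H(\tau)=u\,e_H(\tau_1)\prod_{j=1}^{k-1}Q_H(\tau_j,\tau_{j+1})\,e_H(\tau_k),\qquad\tau=(\tau_1,\dots,\tau_k). \tag{C.1}
$$

**Step 1 (Truncation).** Since $\sup_x\sum_{y\in K}g(x,y)\le CL^2$, Kac's moment bound shows that the length $k$ of a trace on $K$ satisfies $\mathbb Ee^{ck/L^2}\le2$. Also $\operatorname{cap}(K)\le CL^{d-2}$. The total length of all traces therefore exceeds $\ell:=L^{d+1}$ with probability at most
$$
\exp(CL^{d-2}-cL^{d-1}).
$$
It remains to compare the joint and product laws on configurations of total length at most $\ell$.

**Step 2 (One trajectory).** Let $I\subset\{1,\dots,b\}$ be nonempty. Let $\beta=(\tau^i)_{i\in I}$ consist of nonempty sequences in the boxes $K_i$, of total length at most $\ell$. Denote by $\lambda(\beta)$ the $\nu_K$-mass of the traces that visit exactly these boxes and have subsequence $\tau^i$ in $K_i$. We claim that
$$
\lambda(\beta)\le\varepsilon^{\#I-1}\prod_{i\in I}\nu_{K_i}(\tau^i),\qquad\varepsilon=CL^{3d+1-\sigma}. \tag{C.2}
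$$

On $K_i$, we have $e_K\le e_{K_i}$ and $Q_K\le Q_{K_i}$. This proves (C.2) when $\#I=1$.

For $x,y$ in the inner boundary of $K_i$,
$$
e_{K_i}(x)\ge c/L,\qquad Q_{K_i}(x,y)\ge cL^{-d}. \tag{C.3}
$$
The first inequality is the gambler's ruin estimate. For the second, the walk reaches the boundary of $\Lambda_{CL}(x_i)$ before returning with probability at least $e_{K_i}(x)$. From there, it first enters $K_i$ at $y$ with probability at least $cL^{2-d}e_{K_i}(y)$, by the standard estimate on harmonic measure [La, Chapter 2].

Consider a trace $\tau$ contributing to $\lambda(\beta)$ that makes $j$ jumps between different boxes. Necessarily $j\ge\#I-1$. Each jump joins inner boundary points and contributes at most $CL^{-\sigma}$ to (C.1).

Every other $e$- or $Q$-factor of $\nu_K(\tau)$ is bounded by the corresponding factor of $\prod_i\nu_{K_i}(\tau^i)$. The latter product has $2\#I-2$ further $e$-factors and $j+1-\#I$ further $Q$-factors, so at most $2j$ in total. All of them involve only endpoints of jumps. By (C.3),
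$$
\nu_K(\tau)\le u^{1-\#I}(CL^{2d-\sigma})^j\prod_{i\in I}\nu_{K_i}(\tau^i).
$$
Given $\beta$, the trace is determined by its first box and by the times and destination boxes of its jumps. There are at most $b(b\ell)^j$ choices. Summing over $j\ge\#I-1$, and using $u\ge\min J>0$, proves (C.2).

**Step 3 (The whole configuration).** Let $\zeta_i$ be a multiset of traces on $K_i$, for $1\le i\le b$. Suppose that these have $k$ elements altogether and total length at most $\ell$. Regard the elements as labelled, and let $\zeta!$ be the product of the factorials of their multiplicities. Expanding the generating function of the Poisson process gives
$$
\mathbb P(\zeta_1,\dots,\zeta_b)=\frac{e^{-u\operatorname{cap}(K)}}{\zeta!}\sum_\pi\prod_{\beta\in\pi}\lambda(\beta).
$$
Here $\pi$ ranges over partitions of the $k$ elements in which each block has at most one element from each $\zeta_i$.

Under the product law, the same configuration has probability
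$$
\frac{e^{-u\sum_i\operatorname{cap}(K_i)}}{\zeta!}\prod_i\prod_{\tau\in\zeta_i}\nu_{K_i}(\tau).
$$
By (C.2), the ratio is at most
$$
\exp\Big(u\sum_i\operatorname{cap}(K_i)-u\operatorname{cap}(K)\Big)\sum_\pi\varepsilon^{k-\#\pi}.
$$
For $x\in K_i$, the difference $e_{K_i}(x)-e_K(x)$ is at most the probability of hitting $K\setminus K_i$ from $x$. The exponent is therefore at most $CL^{2d-\sigma}$.

Building a partition one element at a time shows that the last sum is at most $(1+k\varepsilon)^k\le e^{\ell^2\varepsilon}$. This is bounded, since $\ell^2\varepsilon\le CL^{5d+3-\sigma}$ and $\sigma=7d$. Summing over the configurations in $\bigcap_iA_i$ and adding the error from Step 1 completes the proof. $\square$
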